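\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\w}{w}

\begin{document}
\title{Continuity of the full gradient in the nonlinear Stein theorem for differential forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
Let $u$ be an $\R^N$-valued $k$-form with $\delta(a(x)|du|^{p-2}du)\in L^{(n,1)}_{loc}$. Sil proved that $du$ is continuous if $a$ is Dini continuous, and asked whether a coclosed $u$ is $C^1$, or at least Lipschitz. For $1\le k\le n-1$ we show that both answers are yes if $1<p\le2$ and no if $p>2$. In the latter range the sharp Lorentz space is $L^{(n,1/(p-1))}$. Nevertheless, for every $1<p<\infty$ the solution becomes $C^1$ after the addition of a suitable exact form. Our assumption on $a$ is weaker than Dini mean oscillation. We also prove continuity of $du$ for divergence form data, for measure data and up to the boundary.
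\end{abstract}

\section{Introduction}
We study the borderline regularity of solutions of
\begin{equation}\label{eq}
\delta\big(a(x)|du|^{p-2}du\big)=f\qquad\text{in }\Omega .
\end{equation}
Throughout, $\Omega\subset\R^n$ is open, $n\ge2$, $N\ge1$, $0\le k\le n-1$, $1<p<\infty$ and $0<\gamma\le a\le L$. A solution is an $\R^N$-valued $k$-form $u\in W^{1,p}_{loc}$ which satisfies \eqref{eq} in the sense of distributions. In particular $\delta f=0$.

\paragraph*{Nonlinear Stein theorems} By a theorem of Stein \cite{St} and Calder\'on--Zygmund theory, a function whose Laplacian lies in the Lorentz space $L^{(n,1)}$ is $C^1$. Kuusi and Mingione \cite{KM} reached the same conclusion for \eqref{eq} when $k=0$ and $a$ is Dini continuous. For forms, the homogeneous theory is due to Uhlenbeck \cite{U} and Hamburger \cite{H}. Sil \cite[Theorem 1]{S} proved that if $a$ is Dini continuous and $f\in L^{(n,1)}_{loc}$, then $du$ is continuous, and $\nabla u$ is locally VMO in the Coulomb gauge $\delta u=0$. Calder\'on--Zygmund estimates for $du$ were later given in \cite{LOP}.

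\paragraph*{The full gradient} For $k\ge1$, continuity of $du$ is much less than $C^1$ regularity, since a continuous closed form may have no $C^1$ primitive at all \cite{DFT}. Sil \cite[Open Question 5]{S} asked whether coclosed solutions are $C^1$ or locally Lipschitz. Our main result says that the conclusion of Stein's theorem holds in full, provided that the gauge is chosen properly.

We take coefficients in a class $\D(\Omega)$ defined in Section \ref{sec:osc}. It strictly contains the class of those $G$ for which
\begin{equation}\label{dmo}
\lim_{R\to0}\ \sup_{x\in K}\int_0^R\fint_{B(x,r)}|G-(G)_{B(x,r)}|\,\frac{dr}{r}=0\quad\text{for all compact }K\subset\Omega .
\end{equation}
So it contains the Dini continuous functions and those of Dini mean oscillation.

\begin{theorem}[Stein theorem for the full gradient]\label{main}
Let $a\in\D(\Omega)$ and $f\in L^{(n,1)}_{loc}$, and let $u$ solve \eqref{eq}. Then there is a $(k-1)$-form $\psi\in W^{2,p}_{loc}(\Omega)$ such that
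\[u-d\psi\in C^1(\Omega).\]
For $k=0$ the term $d\psi$ is absent.
\end{theorem}

No space $L^{(n,\theta)}$ with $\theta>1$ can replace $L^{(n,1)}$ here; see Section \ref{sec:ex}.

\paragraph*{The Coulomb gauge} The next theorem answers Sil's question for every $p$.

\begin{theorem}\label{coulomb}
Let $1\le k\le n-1$ and $a\in\D(\Omega)$, and put $\kappa=\min\{1,\frac1{p-1}\}$.
\begin{itemize}
\item[(i)] If $f\in L^{(n,\kappa)}_{loc}$, every coclosed solution of \eqref{eq} is $C^1$. In particular this holds for $f\in L^{(n,1)}_{loc}$ when $1<p\le2$.
\item[(ii)] For every $\theta>\kappa$ there is a coclosed solution in a ball, with $a\equiv1$ and $f\in L^{(n,\theta)}$, which is not locally Lipschitz. In particular this happens with $f\in L^{(n,1)}$ for every $p>2$.
\item[(iii)] If $p>2$ and $f\in L^{(n,1)}_{loc}$, every coclosed solution satisfies
\[\exp\big(\lambda|\nabla u|^{\frac{p-1}{p-2}}\big)\in L^1_{loc}\qquad\text{for all }\lambda>0.\]
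The exponent $\frac{p-1}{p-2}$ cannot be increased.
\end{itemize}
\end{theorem}

\paragraph*{Continuity of the exterior derivative} The continuity of $du$ itself holds for much more general data.

\begin{theorem}\label{cont}
Let $a\in\D(\Omega)$ and let $u$ solve \eqref{eq}. Then $du$ is continuous in each of the following cases:
\begin{itemize}
\item[(i)] $f=\delta F$ with $F\in\D(\Omega)$;
\item[(ii)] $f$ is a Radon measure, and $\mathbf I^{f}(x,R):=\int_0^R|f|(B(x,r))\,r^{-n}\,dr$ tends to $0$ as $R\to0$, locally uniformly in $x$.
\end{itemize}
\end{theorem}

To our knowledge this is new even for $k=0$. For linear equations, Dini mean oscillation in $L^1$ suffices by Dong and Kim \cite{DK}. For $p\neq2$, $k=0$ and $N=1$, Lee and Ok \cite{LO}, following \cite{HLO}, assume Dini mean oscillation of the coefficients in $L^q$ for some $q>2$; see also \cite{XZ}. When $p>2$ they also impose a Dini condition on the power $p'/2$ of the $L^{p'}$ oscillation of $F$, which they expect can be weakened. For $k=0$ and $a\equiv1$, gradient bounds in terms of the $L^{p'}$ oscillation of $F$ are in \cite{BCDKS}. For $k=0$, criterion (ii) is known for the $p$-Laplace system with $p\ge2$ \cite{KM2} and for single equations with $p<2$ \cite{DZ}. It is associated there with pointwise potential estimates. For forms the pointwise estimate by $\mathbf I^f$ is false in general, see Remark \ref{riesz}.

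We record two consequences. The second is the case $n=3$, $k=N=1$ of Theorems \ref{main} and \ref{coulomb}.

\begin{corollary}\label{bdry}
Let $\Omega$ be a bounded $C^{1,\mathrm{Dini}}$ domain, $a$ Dini continuous on $\overline\Omega$ and $f\in L^{(n,1)}(\Omega)$. Let $u\in W^{1,p}(\Omega)$ solve \eqref{eq}, either with $\nu\wedge u=0$ on $\partial\Omega$ or with the natural boundary condition (that is, all test forms smooth on $\overline\Omega$ are allowed). Then $du$ is continuous on $\overline\Omega$, and near each point of $\overline\Omega$ it has a primitive which is $C^1$ up to the boundary.
\end{corollary}

\begin{corollary}
Let $\Omega\subset\R^3$, $a\in\D(\Omega)$, and let $u\in W^{1,p}_{loc}(\Omega;\R^3)$ satisfy
\[\operatorname{curl}\big(a(x)|\operatorname{curl}u|^{p-2}\operatorname{curl}u\big)\in L^{(3,1)}_{loc}.\]
Then $u$ is the sum of a $C^1$ field and a gradient. If $\operatorname{div}u=0$, then $u$ is $C^1$ when $p\le2$, but need not be locally Lipschitz when $p>2$.
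\end{corollary}

\paragraph*{Methods} The distinction between degenerate and nondegenerate scales comes from \cite{KM}. We differ from \cite{KM,S} in following two quantities at once: the usual quadratic excess, and an oscillation measured in a negative norm. The first controls the linearization error in the second. This gives Theorem \ref{cont}. It also splits the gradient of a coclosed solution into a continuous part and a part in a critical space $W^{s,n/s}$. A change of gauge, found by duality, then removes the discontinuities of the second part. This last step follows an idea of Bourgain and Brezis \cite{BB} and uses an estimate of Van Schaftingen \cite{VS1,VS2}.

\section{Notation and preliminary results}
\subsection{Notations}
We abbreviate $\Lambda^k\R^n\otimes\R^N$ to $\Lambda^k$ and identify vectors with $1$-forms. The sign of $\delta$, which plays no role, is chosen so that $\delta$ is the formal adjoint of $d$. The fundamental solution of $-\Delta=d\delta+\delta d$ is $\Gamma$. We fix a standard mollifier $\eta_r$ supported in $B(0,r)$. Constants $c$, and those implicit in $\simeq$, depend only on $n,N,k,p,\gamma,L$ and on the fixed parameters of the statement at hand. Constants $C$ may also depend on the solution and the data, but not on the point or the scale.

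We use the Poincar\'e lemma in the following form \cite{CM}. On a ball, a closed form of positive degree and class $W^{l,q}$, with $l\ge0$ and $1<q<\infty$, has a primitive in $W^{l+1,q}$, which is smooth if the form is. Hodge duality gives the same for $\delta$.

\subsection{Oscillations and the class $\D$}\label{sec:osc}
Let $(G)_B$ be the mean of $G$ over a ball $B$. Put $\osc_q(G,B)=(\fint_B|G-(G)_B|^q)^{1/q}$ and $\osc(G,B)=\sup_{x,y\in B}|G(x)-G(y)|$. The \emph{weak oscillation} is
\[\w(G,B(x,r))=\sup_\varphi\Big|\int G(x+ry)\varphi(y)\,dy\Big|,\]
the supremum being over $\varphi\in C_c^\infty(B(0,1))$ with $\int\varphi=0$ and $[\varphi]_{C^{1/2}}\le1$. These are the test functions of Wilson's intrinsic square function \cite{W}. For every constant $G_0$ and every $\sigma\in(0,1)$,
\begin{equation}\label{wprop}
\w(G,B)\le c\fint_B|G-G_0|,\qquad |(\eta_{\sigma r}-\eta_r)*G(x)|\le c(\sigma)\w(G,B(x,r)).
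\end{equation}
Set
\[\Theta(G,B)=\w(G,B)+\osc_2(G,B)^2 .\]
We say that $G\in\D(\Omega)$ if $G$ is continuous and $\int_0^R\Theta(G,B(x,r))\frac{dr}r\to0$ as $R\to0$, locally uniformly in $x\in\Omega$. If $B'\subset B$ have comparable radii, then $\Theta(G,B')\le c\,\Theta(G,B)$. Hence, for $G\in\D(\Omega)$ and $\sigma\le1/2$,
\begin{equation}\label{sum}
\sum_{j\ge0}\Theta(G,B(x,\sigma^jr))\to0\quad\text{as }r\to0,\text{ locally uniformly in }x.
\end{equation}

Under \eqref{dmo} the means of $G$ are locally uniformly Cauchy, so $G$ has a continuous representative. Since $\Theta\le c(1+\osc)\osc_1$, it belongs to $\D$. The converse fails: for the lacunary series $\sum_j j^{-5/4}\cos(2^jx_1)$, on balls of radius $2^{-J}$ we have $\w\le cJ^{-5/4}$ and $\osc_1\simeq\osc_2\simeq J^{-3/4}$. For linear equations, square-Dini conditions supplemented by a further condition appear in the work of Maz'ya and McOwen, see \cite{MM}.

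\begin{lemma}\label{data}
Let $\delta f=0$ in $\Omega$ and let $B\Subset\Omega$ be a ball.
\begin{itemize}
\item[(i)] If $f$ is as in Theorem \ref{cont}(ii), then $f=\delta F$ in $B$ with $F\in\D(B)$.
\item[(ii)] If $f\in L^{(n,\theta)}_{loc}$ with $0<\theta\le1$, then $f=\delta F$ in $B$ with $F\in\D(B)\cap W^{1,n}(B)$. Moreover, for compact $K\subset B$, $r<\operatorname{dist}(K,\partial B)$ and $\sigma\in(0,1)$,
\[\sum_{j\ge0}\ \sup_{x\in K}\osc_2(F,B(x,\sigma^jr))^\theta<\infty .\]
\end{itemize}
\end{lemma}
\begin{proof}
Let $\mu=\chi f$, where $\chi\in C_c^\infty(\Omega)$ equals $1$ near $\overline B$. Then $\mu=\delta d(\Gamma*\mu)+d(\Gamma*\delta\mu)$. Near $\overline B$ we have $\delta\mu=0$, so the last term is smooth and coclosed there. Thus $f=\delta F$ in $B$, with $F-d(\Gamma*\mu)$ smooth on $\overline B$.

(i) We have $\osc_1(\nabla\Gamma(\cdot-y),B(x,r))\le cr(r+|x-y|)^{-n}$. We integrate this, separating $|x-y|<\rho$ from $|x-y|\ge\rho$, and get
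\[\int_0^R\osc_1(d(\Gamma*\mu),B(x,r))\frac{dr}r\le c\,\mathbf I^\mu(x,2\rho)+cR\rho^{-n}|\mu|(\R^n).\]
Letting $R\to0$ and then $\rho\to0$ gives \eqref{dmo} for $F$.

(ii) By the Calder\'on--Zygmund theorem and real interpolation, $\nabla F\in L^{(n,\theta)}(B)$. Let $h$ be the decreasing rearrangement of $|\nabla F|$ on $B$, and $t_j=|B(0,\sigma^jr)|$. Then the sequence $\ell_j=t_j^{1/n}h(t_j)$ is in $\ell^\theta$. The Sobolev--Poincar\'e inequality with $q=\frac{2n}{n+2}\in[1,n)$ gives
\[\osc_2(F,B(x,\sigma^jr))^q\le c\,t_j^{\frac qn-1}\int_0^{t_j}h^q\le c\sum_{i>j}\sigma^{(i-j)(n-q)}\ell_i^q .\]
Convolution with a geometric sequence preserves $\ell^{\theta/q}$, which proves the summability. As $\theta\le1$, \eqref{dmo} follows.
\end{proof}

\subsection{The mappings $\A$ and $V$}
In view of Corollary \ref{bdry} we allow a Riemannian metric. We may assume $\gamma\le1\le L$. Let $b=(a,g)$ range over the compact convex set where $\gamma\le a\le L$ and $g$ is a symmetric matrix with $\gamma I\le g\le LI$. Using the scalar product that $g$ induces on $\Lambda^{k+1}$, define
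\[\langle\A(b,z),y\rangle=a|z|_g^{p-2}\langle z,y\rangle_g,\qquad V(z)=|z|^{\frac{p-2}2}z .\]
The operator $\delta$ and all unmarked norms remain Euclidean. We use the standard inequalities (see \cite{H,DE})
\begin{gather}
|V(z)-V(y)|^2\simeq(|z|+|y|)^{p-2}|z-y|^2\simeq\langle\A(b,z)-\A(b,y),z-y\rangle,\label{mono}\\
t|z-y|\le\varepsilon|V(z)-V(y)|^2+c(\varepsilon)(|z|^{p-1}+t)^{p'-2}t^2\qquad(t\ge0,\ \varepsilon>0).\label{young}
\end{gather}
The second is Young's inequality for shifted powers. By \eqref{mono}, if $\frac12\le|\xi|\le2$ then
\begin{equation}\label{nearfar}
|V(z)-V(\xi)|^2\simeq\begin{cases}|z-\xi|^2&\text{if }|z-\xi|\le1/4,\\(1+|z|)^p&\text{otherwise.}\end{cases}
\end{equation}

\subsection{A linear estimate}
\begin{lemma}\label{linear}
Let $\mathbb A$ and $\mathbb B$ be homogeneous first order operators with constant coefficients, and let the symbol $\mathbb A(\zeta)$ be injective for $\zeta\in\R^n\setminus\{0\}$. If $U,S\in L^1(B)$ and $\mathbb AU=\mathbb BS$ in $B$, then for $0<\sigma\le1/4$
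\[\w(U,\sigma B)\le c\,\sigma\w(U,B)+c\,\sigma^{-n-1/2}\w(S,B).\]
The constant is independent of $\sigma$ and uniform over compact families of such operators.
\end{lemma}
\begin{proof}
We may take $B=B(0,1)$. Fix $0\le\chi\in C_c^\infty(B)$ equal to $1$ on $\frac12B$, and subtract constants so that $\int\chi U=0$ and $\int\chi S=0$. Any $\varphi\in C_c^\infty(B)$ acquires mean zero on subtracting a multiple of $\chi$. Hence
\begin{equation}\label{dual}
\Big|\int U\varphi\Big|\le c\w(U,B)[\varphi]_{C^{1/2}},\qquad\Big|\int S\varphi\Big|\le c\w(S,B)[\varphi]_{C^{1/2}}.
\end{equation}
Let $\mathcal K$ be the kernel with Fourier multiplier $-i(\mathbb A(\zeta)^T\mathbb A(\zeta))^{-1}\mathbb A(\zeta)^T$. It is homogeneous of degree $1-n$ and smooth away from $0$, and
\[\chi U=\mathcal K*\mathbb B(\chi S)+H,\qquad H=\mathcal K*\big(\mathbb A(\nabla\chi)U-\mathbb B(\nabla\chi)S\big).\]
Since $\nabla\chi=0$ on $\frac12B$, \eqref{dual} gives $|\nabla H|\le c\w(U,B)+c\w(S,B)$ on $\frac14B$. So $\w(H,\sigma B)\le c\sigma(\w(U,B)+\w(S,B))$.

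Now let $\varphi$ be admissible in the definition of $\w$, and $\varphi_\sigma=\sigma^{-n}\varphi(\cdot/\sigma)$. By the Schauder estimate for singular integrals, the convolution of $\varphi_\sigma$ with $\nabla\mathcal K(-\,\cdot)$ has $C^{1/2}(B)$ norm at most $c\sigma^{-n-1/2}$. Moving the convolution onto $\varphi_\sigma$ and using \eqref{dual}, we get $\w(\mathcal K*\mathbb B(\chi S),\sigma B)\le c\sigma^{-n-1/2}\w(S,B)$.
\end{proof}

\subsection{The homogeneous system with constant coefficients}
The only nonlinear regularity result we need is the following estimate of Uhlenbeck and Hamburger \cite{U,H}; see also \cite[Theorem 13(i)]{S}.

\begin{theorem}\label{UH}
There is $\beta=\beta(n,N,k,p,\gamma,L)>0$ with the following property. If $b_0$ is constant and $h\in L^p(B;\Lambda^{k+1})$ satisfies $dh=0$ and $\delta\A(b_0,h)=0$ in $B$, then
\[\osc_2(V(h),\sigma B)\le c\,\sigma^\beta\osc_2(V(h),B)\qquad\text{for all }\sigma\in(0,1).\]
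\end{theorem}

A constant metric reduces to $g=I$ by a linear change of variables. Indeed, by \eqref{mono}, $\osc_2(V(h),B)^2\simeq\inf_\xi\fint_B(|h|+|\xi|)^{p-2}|h-\xi|^2$, and this expression changes by a bounded factor when the norm is replaced by an equivalent one.

\section{Continuity of the exterior derivative}
\subsection{General setting}
In this section $b,F\in\D(\Omega)$, and $\omega\in L^p_{loc}(\Omega;\Lambda^{k+1})$ solves
\begin{equation}\label{sys}
d\omega=0,\qquad\delta\A(b(x),\omega)=\delta F .
\end{equation}
By Lemma \ref{data}, Theorem \ref{cont} is contained in the following statement.

\begin{theorem}\label{contgen}
The form $\omega$ is continuous.
\end{theorem}

For a ball $B\Subset\Omega$ put
\begin{gather*}
\Phi(B)=\Big(\fint_B|\omega|^p\Big)^{1/p},\qquad E(B)=\osc_2(V(\omega),B)^2\le\Phi(B)^p,\\
Q(B)=\fint_B\big(|\omega|^{p-1}+|F-(F)_B|\big)^{p'-2}|F-(F)_B|^2 .
\end{gather*}
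Choose $\xi_B$ with $|\xi_B|=\Phi(B)$ such that $\overline V=(V(\omega))_B$ is a nonnegative multiple of $V(\xi_B)$. Then
\begin{equation}\label{xi}
\fint_B|V(\omega)-V(\xi_B)|^2=2\Phi^p-2\Phi^{p/2}|\overline V|\le2(\Phi^p-|\overline V|^2)=2E(B).
\end{equation}

\subsection{Comparison estimates}
\begin{lemma}\label{step}
There are $\sigma\in(0,\frac14]$ and $\varepsilon_0>0$, depending only on $n,N,k,p,\gamma,L$, with the following property. Let $B\Subset\Omega$ satisfy $\osc(b,B)\le\varepsilon_0$, and write $\Phi=\Phi(B)$. Then
\begin{align}
E(\sigma B)&\le\tfrac14E(B)+c\,\Theta(b,B)\Phi^p+c\,Q(B),\label{E}\\
\w(\omega,\sigma B)&\le\tfrac14\w(\omega,B)+c\,\Phi^{1-p}E(B)+c\,\Phi\,\Theta(b,B)\notag\\
&\qquad+c\min\{\Phi,\Phi^{2-p}\w(F,B)\},\label{W}
\end{align}
where the right side of \eqref{W} is read as $0$ if $\Phi=0$. If moreover $\omega=du$ with $u\in W^{1,p}(B)$ and $\delta u=0$, then
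\begin{equation}\label{U}
\w(\nabla u,\sigma B)\le\tfrac14\w(\nabla u,B)+c\w(\omega,B).
\end{equation}
\end{lemma}
\begin{proof}
Each step below works for all sufficiently small $\sigma$. We fix one $\sigma$ that suits all three, and then fix $\varepsilon_0$. Let $b_0=(b)_B$.

\emph{Step 1: The excess.} Let $X$ be the closure in $L^p(B)$ of $\{d\varphi:\varphi\in C_c^\infty(B;\Lambda^k)\}$, and let $h$ minimize $\int_B\langle\A(b_0,h),h\rangle$ over $\omega+X$. Then Theorem \ref{UH} applies to $h$. Testing the systems for $\omega$ and $h$ with $\omega-h\in X$, and using \eqref{mono}, we find
\[D:=\fint_B|V(\omega)-V(h)|^2\le c\fint_B\big(|b-b_0||\omega|^{p-1}+|F-(F)_B|\big)|\omega-h| .\]
Apply \eqref{young} to both terms and absorb. Since $|\omega|^p\le2\Phi^p+2|V(\omega)-\overline V|^2$, we get
\[D\le c\fint_B|b-b_0|^2|\omega|^p+cQ(B)\le c\,\Theta(b,B)\Phi^p+c\,\varepsilon_0^2E(B)+cQ(B).\]
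Theorem \ref{UH} gives $E(\sigma B)\le c\sigma^{2\beta}E(B)+c\sigma^{-n}D$, and \eqref{E} follows.

\emph{Step 2: Linearization.} The system \eqref{sys} is invariant under $(\omega,F)\mapsto(\omega/\lambda,F/\lambda^{p-1})$, so we may assume $\Phi=1$. Let $\xi=\xi_B$, $\mathbb L=\partial_z\A(b_0,\xi)$ and $\mathbb M=\partial_b\A(b_0,\xi)$. Then
\[|\A(b,z)-\A(b_0,\xi)-\mathbb L(z-\xi)-\mathbb M(b-b_0)|\le c|b-b_0|^2+c|V(z)-V(\xi)|^2 .\]
This follows from \eqref{nearfar}: for $|z-\xi|\le1/4$ use Taylor's formula, and otherwise bound the left side by $c(1+|z|)^p$. By \eqref{wprop} and \eqref{xi}, the form $S=\mathbb L\omega-\A(b,\omega)+F$ therefore satisfies
\[\w(S,B)\le cE(B)+c\,\Theta(b,B)+\w(F,B).\]
We have $d\omega=0$ and $\delta(\mathbb L\omega)=\delta S$, and $\mathbb L$ lies in a compact set of positive definite maps. The symbol of $(d,\delta\mathbb L)$ is injective. Indeed, if $\zeta\ne0$ and $\zeta\wedge z=0$, then $z=\zeta\wedge y$ for some $y$, and $\zeta\lrcorner\,\mathbb Lz=0$ gives $\langle\mathbb Lz,z\rangle=0$. So Lemma \ref{linear} applies. Together with the trivial bound $\w(\omega,\sigma B)\le c\Phi$, it gives \eqref{W}.

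\emph{Step 3: The Hodge system.} The field $U=(U_i)=(\partial_iu)$ solves
\[\partial_iU_j-\partial_jU_i=0,\qquad\nabla\sum_ie_i\lrcorner\,U_i=0,\qquad\nabla\sum_ie_i\wedge U_i=\nabla\omega .\]
An element of the kernel of the symbol has the form $\zeta\otimes y$ with $\zeta\wedge y=0$ and $\zeta\lrcorner\,y=0$, so it vanishes. Lemma \ref{linear} gives \eqref{U}.
\end{proof}

\subsection{Iteration}
From now on $\sigma$ is fixed. Given $x$ and $r_0$, put $r_j=\sigma^jr_0$ and $B_j=B(x,r_j)$. We write $\Phi_j,E_j,Q_j,\xi_j$ for the quantities attached to $B_j$. By \eqref{xi} and the triangle inequality in $L^2(B_{j+1})$,
\begin{equation}\label{drift}
|\Phi_{j+1}^{p/2}-\Phi_j^{p/2}|\le cE_j^{1/2}.
\end{equation}

\begin{lemma}\label{iter}
There is $\varepsilon_1>0$ such that, if $E_{i+1}\le\frac14E_i+\alpha_i\Phi_i^p+q_i$ for all $i$, with $0\le\alpha_i\le\varepsilon_1$ and $q_i\ge0$, then for all $j$
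\[E_j\le c\,2^{-j}E_0+c\sum_{i<j}2^{i-j}\big(\alpha_i\Phi_j^p+q_i\big).\]
\end{lemma}
\begin{proof}
The sum $T=\sum_{i\le j}2^{i-j}E_i$ satisfies
\[T\le2^{-j}E_0+\tfrac12T+2\sum_{i<j}2^{i-j}(\alpha_i\Phi_i^p+q_i).\]
By \eqref{drift} and the Cauchy--Schwarz inequality, $\Phi_i^p\le2\Phi_j^p+c\sum_{l=i}^{j-1}2^{(l-i)/2}E_l$. Interchanging the sums shows that the terms with $E_l$ contribute at most $c\varepsilon_1T$, which can be absorbed. Finally, $E_j\le T$.
\end{proof}

\begin{lemma}\label{nondeg}
There is $\varepsilon_2\in(0,1)$ with the following property. Let $x$ be a Lebesgue point of $\omega$, let $\Phi_0=1$, and suppose that for some $\varepsilon\in(0,\varepsilon_2]$
\[E_0+\osc(b,B_0)+\osc(F,B_0)+\sum_{i\ge0}\big(\Theta(b,B_i)+\Theta(F,B_i)\big)\le\varepsilon^2 .\]
Then $|\omega(x)-(\omega)_{B_0}|\le c\varepsilon$.
\end{lemma}
\begin{proof}
Suppose that $\frac12\le\Phi_i\le2$ for all $i\le j$, as is true for $j=0$. The constants below do not depend on $j$.

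Let $i\le j$. Where $|\omega-\xi_i|\le1/4$, the integrand of $Q_i$ is at most $c|F-(F)_{B_i}|^2$. Elsewhere it is at most $c\varepsilon^2(1+|\omega|)\le c\varepsilon^2|V(\omega)-V(\xi_i)|^2$, by \eqref{nearfar}. Thus $Q_i\le c\,\Theta(F,B_i)+c\varepsilon^2E_i$. For small $\varepsilon_2$, \eqref{E} gives
\[E_{i+1}\le\tfrac12E_i+c\,\Theta(b,B_i)+c\,\Theta(F,B_i),\qquad\text{so that}\qquad\sum_{i\le j}E_i\le c\varepsilon^2 .\]
By \eqref{nearfar} and \eqref{xi},
\begin{equation}\label{close}
\fint_{B_i}|\omega-\xi_i|\le c(E_i^{1/2}+E_i)\le c\varepsilon\qquad(i\le j).
\end{equation}
In particular $\w(\omega,B_0)\le c\varepsilon$, and summing \eqref{W} gives $\sum_{i\le j}\w(\omega,B_i)\le c\varepsilon$. By \eqref{wprop},
\begin{equation}\label{moll}
|\eta_{r_j}*\omega(x)-\eta_{r_0}*\omega(x)|\le c\varepsilon .
\end{equation}
With \eqref{close} this gives $|\xi_j-\xi_0|\le c\varepsilon$. Hence $|\Phi_j-1|\le c\varepsilon$, and $|\Phi_{j+1}-1|\le c\varepsilon$ by \eqref{drift}. For small $\varepsilon_2$ this closes the induction. Now let $j\to\infty$ in \eqref{moll} and use \eqref{close} with $i=0$.
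\end{proof}

\subsection{Proof of Theorem \ref{contgen}}
Fix a compact set $K\subset\Omega$.

\emph{Step 1: The excess is small.} We claim that
\begin{equation}\label{small}
\lim_{r\to0}\ \sup_{x\in K}\frac{E(B(x,r))}{1+\Phi(B(x,r))^p}=0 .
\end{equation}
If $\osc(F,B)\le1$, then $Q(B)\le c\osc(F,B)(1+\Phi(B)^p)$. Let $0<\varepsilon\le\varepsilon_1$. As $b$ and $F$ are continuous, \eqref{E} provides $R>0$ such that Lemma \ref{iter} applies with $\alpha_i=q_i=\varepsilon$ whenever $x\in K$ and $r_0\le R$. Write $r=\sigma^jr_0$ with $\sigma R<r_0\le R$. Then
\[E(B(x,r))\le C(R)2^{-j}+c\varepsilon\big(1+\Phi(B(x,r))^p\big),\]
which proves \eqref{small}.

\emph{Step 2: The means converge uniformly.} Let $0<\varepsilon\le\varepsilon_2$. By \eqref{small} and \eqref{sum} there is $r(\varepsilon)>0$ with the following property. If $x\in K$ is a Lebesgue point, $r\le r(\varepsilon)$ and $\lambda:=\Phi(B(x,r))\ge\varepsilon$, then Lemma \ref{nondeg} applies to $(\omega/\lambda,F/\lambda^{p-1})$ on $B(x,r)$. In that case
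\begin{equation}\label{big}
|\omega(x)-(\omega)_{B(x,r)}|\le c\varepsilon\,\Phi(B(x,r)).
\end{equation}
Suppose instead that $\Phi(B(x,r))<\varepsilon$, and take $r_0=r$. If $\Phi_j<\varepsilon$ for all $j$, then $|\omega(x)|\le\varepsilon$. Otherwise the first $j$ with $\Phi_j\ge\varepsilon$ has $\Phi_j\le\sigma^{-n/p}\varepsilon$, and \eqref{big} on $B_j$ gives $|\omega(x)|\le c\varepsilon$. So in all cases
\[|\omega(x)-(\omega)_{B(x,r)}|\le c\varepsilon\big(1+\Phi(B(x,r))\big)\qquad\text{for }r\le r(\varepsilon).\]
With $\varepsilon$ and $r$ fixed, this shows that $\omega$ is locally bounded. It then shows that the continuous maps $x\mapsto(\omega)_{B(x,r)}$ converge to $\omega$ in $L^\infty_{loc}$. \qed

\section{Stein theorem for the full gradient}
For $k=0$, Theorem \ref{main} follows from Lemma \ref{data}(ii) and Theorem \ref{contgen}. So let $k\ge1$ until Section \ref{sec:bdry}. We keep a general $b\in\D(\Omega)$, and recall that $\kappa=\min\{1,\frac1{p-1}\}$.

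\subsection{A decomposition of the gradient}
\begin{proposition}\label{dec}
Let $u\in W^{1,p}_{loc}$ satisfy $\delta u=0$ and $\delta\A(b,du)\in L^{(n,\theta)}_{loc}$, where $0<\theta\le1$. Then near each point of $\Omega$
\[\nabla u=U+\sum_{j\ge0}H_j,\]
where $U$ is continuous, $H_j\in C_c^\infty(\R^n)$, and for all sufficiently large $m>n$
\begin{equation}\label{Hj}
\sum_j\|H_j\|_{L^\infty}^{\theta/\kappa}<\infty,\qquad\sum_j\sigma^{-jn}\big(\|H_j\|_{L^m}+\sigma^j\|\nabla H_j\|_{L^m}\big)^m<\infty .
\end{equation}
In particular $\sum_jH_j\in W^{n/m,m}(\R^n)$.
\end{proposition}
\begin{proof}
Work near a point $x_0$, with $F$ from Lemma \ref{data}(ii). By Theorem \ref{contgen}, $\omega=du$ is bounded there. Let $r_0$ be small and $K=\overline{B(x_0,2r_0)}$. For $x\in K$, with $B_i=B(x,r_i)$ and $\tau=2^{-1/p}$, put
\begin{gather*}
\alpha_i(x)=\Theta(b,B_i),\qquad\phi_i(x)=\osc_2(F,B_i)^\kappa,\\
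\alpha_j^*=\tau^j+\sum_{i\le j}\tau^{j-i}\alpha_i,\qquad\phi_j^*=\sum_{i\le j}\tau^{j-i}\phi_i .
\end{gather*}

\emph{Step 1: Decay of the weak oscillation.} We claim that
\begin{equation}\label{key}
\w(\nabla u,B_j)\le C\big(\alpha_j^*(x)+\phi_j^*(x)\big).
\end{equation}
If $p\ge2$, then $Q_i\le\fint_{B_i}|F-(F)_{B_i}|^{p'}\le\phi_i^p$. If $p<2$, the boundedness of $\omega$ and $F$ gives $Q_i\le C\phi_i^2\le C\phi_i^p$. By \eqref{E} and Lemma \ref{iter},
\[E_j\le C\alpha_j^*\Phi_j^p+Y_j^p,\qquad\text{where }Y_j=C(\tau^j+\phi_j^*).\]
Since also $E_j\le\Phi_j^p$, we obtain
\[\Phi_j^{1-p}E_j\le C\alpha_j^*+\min\{\Phi_j,\Phi_j^{1-p}Y_j^p\}\le C\alpha_j^*+Y_j .\]
Moreover $\min\{\Phi_j,\Phi_j^{2-p}\w(F,B_j)\}\le C\phi_j$. For $p\le2$ this holds because $\Phi_j\le C$. For $p>2$ distinguish the cases $\Phi_j\le\phi_j$ and $\Phi_j>\phi_j$. Thus \eqref{W} becomes
\[\w(\omega,B_{j+1})\le\tfrac14\w(\omega,B_j)+C(\alpha_j^*+\phi_j^*).\]
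As $\tau>\frac14$, iteration gives $\w(\omega,B_j)\le C(\alpha_j^*+\phi_j^*)$. Iterating \eqref{U} in the same way gives \eqref{key}.

\emph{Step 2: The splitting.} Let $G_j=(\eta_{r_{j+1}}-\eta_{r_j})*\nabla u$ and $\tilde\eta_j=\eta_{r_{j+1}}+\eta_{r_j}$. In $L^1(B(x_0,r_0))$ we have the telescoping series
\[\nabla u=\eta_{r_0}*\eta_{r_0}*\nabla u+\sum_j\tilde\eta_j*G_j .\]
By \eqref{wprop} and \eqref{key} we can write $G_j1_K=G_j'+G_j''$, where both terms vanish outside $K$, $|G_j'|\le C\alpha_j^*$ and $|G_j''|\le C\phi_j^*$. Put $H_j=\tilde\eta_j*G_j''$.

If $|y-x|\le r_j$ and $i\le j$, then $\alpha_i(y)\le c\,\Theta(b,B(x,2r_i))$. Hence
\[|\tilde\eta_j*G_j'(x)|\le C\tau^j+C\sum_{i\le j}\tau^{j-i}\Theta(b,B(x,2r_i)).\]
By \eqref{sum} the series $\sum_j\tilde\eta_j*G_j'$ converges uniformly on $B(x_0,r_0)$. So $U=\nabla u-\sum_jH_j$ is continuous there.

\emph{Step 3: Bounds for $H_j$.} Let $o_i=\sup_{x\in K}\osc_2(F,B(x,r_i))$. By Lemma \ref{data}, $(o_i)\in\ell^\theta\subset\ell^1$. The first part of \eqref{Hj} follows, because $\|H_j\|_{L^\infty}\le C\sum_{i\le j}\tau^{j-i}o_i^\kappa$.

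Take $m$ so large that $\kappa m\ge n+1$ and $\tau\sigma^{-n/m}<1$. Poincar\'e's inequality gives $\osc_2(F,B_i)^n\le c\int_{B_i}|\nabla F|^n$. By Fubini's theorem,
\[t_i^m:=\sigma^{-in}\int_K\phi_i^m\le o_i^{\kappa m-n}\,\sigma^{-in}\int_K\osc_2(F,B(x,r_i))^n\,dx\le Co_i .\]
Thus $(t_i)\in\ell^m$. Also
\[\sigma^{-jn/m}\big(\|H_j\|_{L^m}+\sigma^j\|\nabla H_j\|_{L^m}\big)\le C\sum_{i\le j}(\tau\sigma^{-n/m})^{j-i}t_i ,\]
which proves the second part of \eqref{Hj}. The last assertion is the description of $W^{s,m}=(L^m,W^{1,m})_{s,m}$ by the $J$-method of real interpolation, with $s=n/m$.
\end{proof}

\subsection{Gauge fixing}
Define $\pi:\R^n\otimes\Lambda^k\to\Lambda^{k+1}$ by $\pi(\zeta\otimes y)=\zeta\wedge y$, so that $du=\pi(\nabla u)$.

\begin{lemma}\label{gauge}
Let $m>n$ and $s=n/m$. For every $H\in W^{s,m}(\R^n;\ker\pi)$ there is a closed $k$-form $z\in W^{1,m}_{loc}(\R^n)$ such that $H-\nabla z$ is continuous.
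\end{lemma}
\begin{proof}
Let $Y=\{\nabla d\psi:\psi\in C_c^\infty(\R^n;\Lambda^{k-1})\}$. This is a subspace of $C_0(\R^n;\ker\pi)$.

\emph{Step 1: An $L^1$ estimate.} Let $M\in L^1\cap C^\infty(\R^n;\ker\pi)$ annihilate $Y$. We claim that
\begin{equation}\label{vs}
\Big|\int\langle M,G\rangle\Big|\le c\|M\|_{L^1}\|G\|_{W^{s,m}}\qquad\text{for all }G\in C_c^\infty(\R^n;\ker\pi).
\end{equation}
This is an instance of Van Schaftingen's estimates for cocanceling operators \cite{VS1,VS2}. We include his slicing argument for completeness.

Each element of $\ker\pi$ is the gradient of a closed form with linear coefficients. Such a form has a quadratic primitive, which is a sum of terms $\frac12(\zeta\cdot x)^2y$ with $y\in\Lambda^{k-1}$. So $\ker\pi$ has a basis of elements $\zeta\otimes(\zeta\wedge y)$. After a rotation it is enough to treat $G=h\,e_n\otimes(e_n\wedge y)$ with $h$ scalar and $|y|=1$. Taking $\psi=\varphi y$ shows that the functions $M_{ij}=\langle M,e_i\otimes(e_j\wedge y)\rangle$ satisfy $\sum_{i,j}\partial_i\partial_jM_{ij}=0$.

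Fix $t\in\R$ and $\varepsilon>0$. Let $h_t=h(\cdot,t)$, let $[h_t]$ be its $C^{1/m}$ seminorm, and let $\varrho_\varepsilon$ be a mollifier on $\R^{n-1}$. Put
\[\varphi(x',x_n)=(x_n-t)\,(\varrho_{\varepsilon+x_n-t}*h_t)(x')\ \text{ for }x_n>t,\qquad\varphi=0\ \text{ otherwise}.\]
This function is Lipschitz. Its Hessian is the sum of the surface measure on $\{x_n=t\}$ with density $(\varrho_\varepsilon*h_t)\,e_n\otimes e_n$ and of a function bounded by $c\varepsilon^{1/m-1}[h_t]$. Since $M$ is smooth and integrable, a cutoff argument allows $\varphi$ as a test function. Using also $|h_t-\varrho_\varepsilon*h_t|\le c\varepsilon^{1/m}[h_t]$, we find
\[\Big|\int M_{nn}(x',t)h_t(x')\,dx'\Big|\le c[h_t]\Big(\varepsilon^{\frac1m}\|M(\cdot,t)\|_{L^1}+\varepsilon^{\frac1m-1}\|M\|_{L^1}\Big).\]
Optimizing in $\varepsilon$ gives the bound $c[h_t]\,\|M\|_{L^1}^{1/m}\|M(\cdot,t)\|_{L^1}^{1-1/m}$. The embedding $W^{s,m}(\R^{n-1})\subset C^{1/m}$ and the Fubini property of $W^{s,m}$ give $\int[h_t]^m\,dt\le c\|h\|_{W^{s,m}}^m$. H\"older's inequality in $t$ now proves \eqref{vs}.

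\emph{Step 2: Duality.} By mollification, \eqref{vs} extends to finite measures that annihilate $Y$. By the Hahn--Banach theorem, the distance in $C_0$ from $G\in C_c^\infty(\R^n;\ker\pi)$ to $Y$ is therefore at most $c\|G\|_{W^{s,m}}$.

Write $H=\sum_iG_i$ with $G_i\in C_c^\infty(\R^n;\ker\pi)$ and $\sum_i\|G_i\|_{W^{s,m}}<\infty$. We can then choose $\psi_i\in C_c^\infty$ with $\sum_i\|G_i-\nabla d\psi_i\|_{L^\infty}<\infty$. The series $\sum_i\nabla d\psi_i$ converges in $L^m_{loc}$, and by Poincar\'e's inequality its sum is $\nabla z$ for some $z\in W^{1,m}_{loc}$. We have $dz=\pi(\nabla z)=0$, and $H-\nabla z$ is a uniform limit of continuous maps.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We prove the theorem for $\delta\A(b,du)=f$ with any $b\in\D(\Omega)$.

\emph{Step 1: Reduction to the Coulomb gauge.} The Laplacian maps the distributions on an open set onto themselves. So $u=-\Delta v$ for some $v$, and $v\in W^{3,p}_{loc}$ by elliptic regularity. Replacing $u$ by $u-d\delta v=\delta dv$, we may assume $\delta u=0$.

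\emph{Step 2: The local gauge.} On a small ball write $\nabla u=U+H$ by Proposition \ref{dec}, with $U$ continuous, $H\in W^{n/m,m}(\R^n)$ and $m>\max\{n,p\}$. Let $P$ be the orthogonal projection onto $\ker\pi$, and let $z$ be given by Lemma \ref{gauge} for $PH$. Then
\[\nabla(u-z)=(I-P)\nabla u+PU+(PH-\nabla z).\]
The first term is a linear function of $du$, so it is continuous by Theorem \ref{contgen}. The other two terms are continuous by construction. Hence $u-z$ is $C^1$ on the ball.

\emph{Step 3: Patching.} Take a locally finite cover of $\Omega$ by such balls $B^i$, with closed forms $z_i$, and a subordinate partition of unity $\chi_i$. By the Poincar\'e lemma, $z_i=d\psi_i$ with $\psi_i\in W^{2,m}(B^i)\subset C^1(B^i)$. For $\psi=\sum_i\chi_i\psi_i$ we obtain
\[u-d\psi=\sum_i\big(\chi_i(u-z_i)-d\chi_i\wedge\psi_i\big)\in C^1(\Omega).\]
This proves the theorem. \qed

\subsection{Proof of Corollary \ref{bdry}}\label{sec:bdry}
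We argue by reflection, as in \cite{H}.

\emph{Step 1: Flattening.} Locally $\Omega=\{x_n>h(x')\}$ with $\nabla h$ Dini continuous. With $\varrho$ a mollifier on $\R^{n-1}$, put
\[\Psi(y',t)=\Big(y'-t\int\varrho(z)\nabla h(y'-tz)\,dz,\ h(y')+t\Big).\]
The first derivatives of the term containing the integral have the form $\int\tilde\varrho(z)\nabla h(y'-tz)\,dz$ with $\tilde\varrho\in C_c^\infty$. So $D\Psi$ is Dini continuous. On $\{t=0\}$ the vector $\partial_t\Psi=(-\nabla h,1)$ is orthogonal to the vectors $\partial_i\Psi=(e_i,\partial_ih)$. Hence $\Psi$ is a local diffeomorphism taking $\{t>0\}$ to $\Omega$, and $g=D\Psi^TD\Psi$ satisfies $g_{in}=0$ on $\{t=0\}$ for $i<n$.

Pull-back by $\Psi$ commutes with $d$. By mollification, the weak formulations hold for continuous test forms with continuous exterior derivative. So in $\{t>0\}$ the form $\omega=\Psi^*du$ satisfies
\begin{equation}\label{half}
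d\omega=0,\qquad\delta\A(b,\omega)=\tilde f\in L^{(n,1)},\qquad\text{where }b=\big((a\circ\Psi)\sqrt{\det g},\,g\big).
\end{equation}

\emph{Step 2: Reflection.} Let $\rho(y',t)=(y',-t)$. Extend the scalar coefficient evenly to $\{t<0\}$, and extend the metric by $\rho^*g$. The extended $b$ is Dini continuous. Extend $\omega$ and $\tilde f$ by $\pm\rho^*\omega$ and $\pm\rho^*\tilde f$, with the lower sign if $\nu\wedge u=0$ and the upper sign for the natural condition. Then $\A(b,\omega)$ has the same symmetry. Testing either extended equation with $\varphi$ thus amounts to testing \eqref{half} on $\{t>0\}$ with $\varphi\pm\rho^*\varphi$.

The condition $\nu\wedge u=0$ allows arbitrary test forms in the first equation, and the natural condition allows them in the second. In the remaining equation, multiply the test form by a cutoff $\chi(t/\varepsilon)$ which vanishes near $t=0$ and equals $1$ for $t\ge\varepsilon$. The error tends to $0$ with $\varepsilon$, because $dt\wedge(\varphi-\rho^*\varphi)$ and $dt\lrcorner\,(\varphi+\rho^*\varphi)$ are $O(t)$. So both equations hold across $\{t=0\}$.

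\emph{Step 3: Conclusion.} Pulling back by $\Psi^{-1}$, we extend $du$ to a closed $L^p$ form on a ball around the boundary point. The extension solves a system of the type \eqref{half} with Dini continuous $b$. It has a $W^{1,p}$ primitive, and hence a $C^1$ primitive by Theorem \ref{main} for general $b$. \qed

\section{Sharp results in the Coulomb gauge}
\subsection{Proof of the estimates in Theorem \ref{coulomb}}
For (i), apply Proposition \ref{dec} with $\theta=\kappa$. By \eqref{Hj} the series $\sum_jH_j$ converges uniformly, so $\nabla u$ is continuous.

For (iii), apply it with $\theta=1$, and let $q=\frac{p-1}{p-2}$ be the exponent conjugate to $p-1$. As $(\|H_j\|_{L^\infty})\in\ell^{p-1}$, we have $\sum_{j\le J}\|H_j\|_{L^\infty}=o(J^{1/q})$. By \eqref{Hj} we also have $\|\sum_{j>J}H_j\|_{L^m}^m\le C\sigma^{nJ}$. By Chebyshev's inequality, locally $|\nabla u|^q\le o(J)$ outside a set of measure $C\sigma^{nJ}$. The local integral of $\exp(\lambda|\nabla u|^q)$ is therefore at most $C+C\sum_J\sigma^{nJ}e^{\lambda\,o(J)}$, which is finite.

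\subsection{Counterexamples}\label{sec:ex}
It remains to prove (ii) and the optimality in (iii). We may take $N=1$. Let $a\equiv1$ and $e=dx^1\wedge\dots\wedge dx^k$.

\paragraph*{The case $\theta>1$} Near the origin let $\ell=\log\log(1/|x|)$ and $u=\ell\,x_{k+1}\,e$. Then
\[|du|\simeq\ell,\qquad|\nabla du|\le\frac{C}{|x|\log(1/|x|)}.\]
So $|du|^{p-2}du\in W^{1,1}$ and $|f|\le C\ell^{p-2}|x|^{-1}(\log(1/|x|))^{-1}$. This function lies in $L^{(n,\theta)}$ for every $\theta>1$. Since $du$ is unbounded, $u$ is not locally Lipschitz in any gauge. This proves (ii) for $p\le2$, as well as the sharpness of Theorem \ref{main} for all $p$ and $k$.

\paragraph*{The case $p>2$ and $\theta>\frac1{p-1}$} Let $v=\varphi e$, where $\varphi\in C_c^\infty(\{\frac12<|x|<1\})$, and put $Z=\nabla\delta d(\Gamma*v)$. Then $Z$ is smooth and $|Z(x)|\le C(1+|x|)^{-n-1}$. Near the origin $\delta d(\Gamma*v)=-d\delta(\Gamma*v)$. The $e$-component of this form is the convolution of $\varphi$ with
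\[\sum_{i\le k}\partial_i^2\Gamma=c_n\frac{k|x|^2-n(x_1^2+\dots+x_k^2)}{|x|^{n+2}},\qquad c_n\ne0 .\]
For $1\le k\le n-1$ this is a nonzero function, homogeneous of degree $-n$, so its gradient does not vanish identically on the annulus. We can therefore choose $\varphi$ with $Z(0)\ne0$.

Choose $\alpha\in(0,1)$ with $\alpha(p-1)\theta>1$, and set
\[\tilde u(x)=\sum_{j\ge1}j^{-\alpha}2^{-j}\varphi(2^jx)\,e,\qquad u=\delta d(\Gamma*\tilde u)=\tilde u-d\delta(\Gamma*\tilde u).\]
The terms of the series have disjoint supports, so $\tilde u\in C^1_c$. Hence $u\in W^{1,p}_{loc}$, $\delta u=0$ and $du=d\tilde u$. As $p>2$, the form $|dv|^{p-2}dv$ is $C^1$. Thus $|du|^{p-2}du\in W^{1,1}$, and $f=\delta(|du|^{p-2}du)$ is supported in $\{|x|\le\frac12\}$ and satisfies
\[|f(x)|\le C|x|^{-1}\big(\log(1/|x|)\big)^{-\alpha(p-1)}.\]
By the choice of $\alpha$, $f\in L^{(n,\theta)}$.

On the other hand, $\nabla u(x)=\sum_jj^{-\alpha}Z(2^jx)$ by scaling. For $2^{-J-1}\le|x|\le2^{-J}$ this gives
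\[\Big|\nabla u(x)-Z(0)\sum_{j\le J}j^{-\alpha}\Big|\le C\sum_{j\le J}2^{j-J}+C\sum_{j>J}2^{(J-j)(n+1)}\le C .\]
So $|\nabla u(x)|\ge C^{-1}(\log(1/|x|))^{1-\alpha}$ near the origin, which proves (ii).

Finally, take $\theta=1$ and $q>\frac{p-1}{p-2}$. For $\alpha$ close to $\frac1{p-1}$ we have $q(1-\alpha)>1$. Then $\exp(\lambda|\nabla u|^q)$ is not integrable near the origin for any $\lambda>0$. This completes the proof of Theorem \ref{coulomb}. \qed

\begin{remark}\label{riesz}
For $k=0$, $p\ge2$ and $a\equiv1$, the results of \cite{KM2} give
\[|du(x)|^{p-1}\le c\,\mathbf I^f(x,R)+c\Big(\fint_{B(x,R)}|du|^p\Big)^{1/p'}.\]
This estimate does not extend to all $k$ and $p$. Let $l=k+1$ satisfy $\frac{n+1}2<l<n$, and let $p=n/l$. Take a constant $l$-form $\xi$ of norm one and the inversion $\iota(x)=x/|x|^2$. Set $\omega=\xi$ in the unit ball and $\omega=\iota^*\xi$ outside. Since $\iota$ is the identity on the sphere, $\omega$ is closed, so $\omega=du$ with $u\in W^{1,p}_{loc}$. By the conformal invariance of $\int|\omega|^{n/l}$, the datum $f$ is a finite measure carried by the sphere. As $\omega\in L^p(\R^n)$, letting $R\to\infty$ in the estimate would give $|\omega(x)|^{p-1}\le C|x|^{1-n}$ for $|x|>2$. But $|\omega(x)|^{p-1}=|x|^{-2(n-l)}$ there, and $2(n-l)<n-1$.
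\end{remark}

\end{document}
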